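\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Irreducible Generic Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The aim of this paper is to construct singular branches of curves which no
deformation can smooth, split, or even move out of their equisingularity
class. The background is Mumford's discovery [M] that a reduced curve need
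not be smoothable. It follows that some singularities are {\it generic}: they
occur on the general fibre over an irreducible component of a semiuniversal
base. One would like to know what these singularities look like.

Many nonsmoothable singularities are now known, cf. [P], [B2], [G], [S1],
[S2]. Some are irreducible, among them those of Mumford and the monomial
curves of Buchweitz. However, the methods which exclude a smoothing, namely
dimension counts and semicontinuity, do not prevent a branch from breaking
up. In every case known to us in which the generic singularity has been
identified it has only smooth branches, the typical example being a union of
lines through the origin; see especially the work of Stevens [S2]. This leaves
the following problem.

\smallskip
{\it Must the branches of a generic curve singularity be smooth? Can every
singular branch at least be deformed so that its value semigroup changes or it
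ceases to be a single branch?}
\smallskip

We show that the answer to both questions is no. The examples are monomial
curves $X=\Spec\C[S]$. We start from a square matrix of large, pairwise coprime
integers, with product $P$. Dividing $P$ by the products of the rows gives
generators of a numerical semigroup $S'$. The columns likewise give $S''$, and
we take
$$S=S'\cap S''.$$
The curves of $S'$ and $S''$ are complete intersections, so they deform
freely. But the gaps of each semigroup obstruct the perturbations of
negative weight of the relations of the other. To exploit this we embed $X$ in
a toric cone, a weighted Segre product, and treat the equations of the cone
and those of $X$ inside it separately.

Recall that the space $T^1(X)$ of first-order deformations is graded. An
element of weight $\nu$ perturbs an equation of degree $d$ by terms of degree
$d+\nu$. Our result is the following.

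\begin{theorem}\label{main}
There are infinitely many numerical semigroups $S\neq\N$ for which
$X=\Spec\C[S]$ has the following properties.

(i) $T^1(X)_\nu=0$ for all $\nu\leq 0$.

(ii) Every deformation of $(X,0)$ over a germ of a complex space, reduced or
not, admits a simultaneous normalization. Each nearby fibre has exactly one
singular point, which is irreducible with value semigroup $S$. In particular,
the generic singularity over every component of the semiuniversal base is
irreducible.

(iii) Let $\bar X$ be the completion of $X$ by one smooth point. In any flat
projective family over a base of finite type having $\bar X$ as a fibre, all
fibres in a Zariski neighbourhood of $\bar X$ are irreducible rational curves
with a single singular point, which is irreducible with value semigroup $S$.
\end{theorem}

Two consequences may be mentioned here (cf. Sect. 5).

(a) By (iii), there are irreducible components of Hilbert schemes whose general
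member is an integral curve of positive arithmetic genus which is homeomorphic
to a $2$-sphere.

(b) Buchweitz [B2] found semigroups which are not Weierstrass semigroups of
smooth curves. Ours do not occur at a smooth point of any integral projective
curve, however singular, except $\bar X$ itself.

We stress that we do not settle the older question of whether there is a
singular reduced curve germ with $T^1=0$. Like all singular monomial curves
[B1], ours have $T^1\neq 0$; they are rigid only up to equisingularity. For
recent work related to that question see [Ga], which disproves Berger's
conjecture on torsion differentials, and [N], which shows that normal surface
singularities are never rigid.

The description of $T^1(X)$ in Sect. 1 is a form of the one due to Pinkham [P]
and Buchweitz [B1]. That cones over Segre products tend to be rigid goes back to
Thom and Grauert--Kerner [GK], and our use of strips along the facets of a cone
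is modelled on Altmann's computation of $T^1$ for toric varieties [Al]. The
link between positive weight and equisingularity, which we prove in the form
needed in Sect. 4, comes from [P] and [T]. What is new is the construction of
$S$ and the vanishing (i).

\section{Additive functions}

In this section we reduce the vanishing of $T^1(X)_\nu$ to a statement about
the semigroup. Call a subset $D$ of a commutative monoid {\it closed} if
$m+m'\in D$ implies $m,m'\in D$. A function $f:D\to\C$ on such a set is
{\it additive} if $f(m+m')=f(m)+f(m')$ whenever $m+m'\in D$.

Let $S\subset\N$ be a numerical semigroup with generators $s_1,\dots,s_e$.
Write
$$R=\C[t^s:s\in S]=Q/I,\qquad Q=\C[X_1,\dots,X_e],\qquad \deg X_i=s_i.$$
Then $T^1(X)$ is the cokernel of $\Der(Q,R)\to\Hom_R(I/I^2,R)$. For $\nu\in\Z$
the set
$$D_\nu=\{s\in S: s+\nu\notin S\}$$
is closed.

\begin{lemma}\label{additive}
If every additive function on $D_\nu$ has the form $s\mapsto\kappa s$ with
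$\kappa\in\C$, then $T^1(X)_\nu=0$.
\end{lemma}

\begin{proof}
Let $\theta:I/I^2\to R$ have degree $\nu$. The ring $K=\C[t,t^{-1}]$ is a
smooth localization of $R$, so $I/I^2\otimes K\to\Omega_Q\otimes K$ is split
injective. Hence $\theta$ is the restriction of a derivation $\delta:Q\to K$,
which we may replace by its component of degree $\nu$. Write
$\delta X_i=f_it^{s_i+\nu}$. For a monomial $X^\alpha$ of degree $s$ we have
$$\delta X^\alpha=\Big(\sum\alpha_if_i\Big)t^{s+\nu}.$$
If $X^\alpha,X^\beta$ have the same degree $s\in D_\nu$, the condition
$\delta(X^\alpha-X^\beta)\in R$ forces $\sum\alpha_if_i=\sum\beta_if_i$. This
common value is an additive function of $s\in D_\nu$, so it equals $\kappa s$
for some $\kappa$.

Subtract from $\delta$ the derivation induced by $\kappa t^{\nu+1}d/dt$, which
vanishes on $I$. The result sends $X_i$ to $0$ if $s_i\in D_\nu$, and into $R$
otherwise. Thus $\theta$ comes from $\Der(Q,R)$.
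\end{proof}

Since $D_0$ is empty, $T^1(X)_0=0$ for every $S$. So only negative weights will
concern us.

\section{Products}

\subsection{Rows and columns}
Let $a=(a_{ij})$ be a $6\times 6$ matrix of distinct primes, to be chosen in
2.3. Let $N$ be a large positive integer divisible by all differences of
distinct entries of $a$, and set
$$p_{ij}=N+a_{ij}.$$
A common divisor of two of the $p_{ij}$ divides their difference, hence $N$,
hence two distinct primes. So the $p_{ij}$ are pairwise coprime. We always
assume $N<p_{ij}<2N$. Put
$$P=\prod_{i,j}p_{ij},\qquad m_i=\prod_jp_{ij},\qquad n_j=\prod_ip_{ij},\qquad
x_i=\frac{P}{m_i},\qquad y_j=\frac{P}{n_j},$$
and define
$$S'=\langle x_1,\dots,x_6\rangle,\qquad S''=\langle y_1,\dots,y_6\rangle,\qquad
S=S'\cap S''.$$
By the Chinese remainder theorem, every integer $s$ has a unique expression
\begin{equation}\label{normal}
s=\sum_i\gamma_ix_i+kP,\qquad 0\leq\gamma_i<m_i,\quad k\in\Z.
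\end{equation}
As $m_ix_i=P$, we have $s\in S'$ if and only if $k\geq0$. The same applies to
$S''$. In particular $S$ is a numerical semigroup. Its least nonzero element is
at least $\min x_i$, which tends to infinity with $N$. Thus $S\ne\N$, and we get
infinitely many semigroups as $N$ varies.

\subsection{The Segre cone}
Consider the lattice of rank $11$
$$M=\Big\{(c,d)\in\Z^6\times\Z^6:\ \sum c_ix_i=\sum d_jy_j\Big\}.$$
Let $w(c,d)$ be the common value of the two sums, and let $L=M\cap\N^{12}$. Then
$$w(L)=S.$$
By a {\it coordinate} we mean one of the twelve linear forms $c_i,d_j$ on
$M_\R$. Since the $y_j$ have no common divisor, the vector $c$ may be
prescribed arbitrarily for an element of $M$. The same holds for $d$.

Let $r_{ij}\in L$ be the vector with $c_i=m_i/p_{ij}$, $d_j=n_j/p_{ij}$ and
all other coordinates zero. We call these $36$ vectors the {\it rays}. In the
{\it rescaled coordinates} $(c_ix_i,d_jy_j)$, the space $M_\R$ consists of the
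pairs of vectors in $\R^6$ with equal sums, and
\begin{equation}\label{rays}
r_{ij}=\frac{P}{p_{ij}}\,(e_i,e_j),\qquad w(r_{ij})=\frac{P}{p_{ij}}.
\end{equation}
Set
$$W=\sum_{i,j}w(r_{ij})<\frac{36P}{N},$$
and call $m\in L$ {\it short} if $w(m)\leq W$.

\begin{lemma}\label{cone}
(i) $L$ is generated by short elements.

(ii) For distinct coordinates $\ell,\ell'$, the rays on which both vanish span
$\ker\ell\cap\ker\ell'\subset M_\R$.

(iii) For distinct coordinates $\ell,\ell'$, there are integers
$0\leq q'<q<2N$ and short elements of $L$ on which $(\ell,\ell')$ takes the
values $(0,q)$ and $(1,q')$.
\end{lemma}

\begin{proof}
Two nonnegative vectors with equal sums are the row and column sums of a
nonnegative matrix. So by \eqref{rays} every $m\in L$ is a nonnegative real
combination of rays. Taking integer and fractional parts of the coefficients
gives (i). Statement (ii) is clear from \eqref{rays}.

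For (iii) we first find $z\in M$ with $(\ell,\ell')(z)=(0,q)$. If $\ell,\ell'$
are both among the $c_i$, or both among the $d_j$, we can take $q=1$. Otherwise
we may assume $\ell=c_i$ and $\ell'=d_j$. The $x_{i'}$ with $i'\ne i$ have
greatest common divisor $m_i$, and the $y_{j'}$ with $j'\neq j$ have greatest
common divisor $n_j$. Since $\gcd(m_i,n_j)=p_{ij}$, the equation
$$\sum_{i'\neq i}c_{i'}x_{i'}-\sum_{j'\neq j}d_{j'}y_{j'}=p_{ij}y_j$$
is solvable in integers, so we can take $q=p_{ij}$. As $\ell(M)=\Z$, some
element of $M$ then has values $(1,q')$ with $0\leq q'<q$.

Let $z$ be either of these two elements. Choose rays $r,r'$ with
$\ell(r)>0=\ell'(r)$ and $\ell'(r')>0=\ell(r')$. The nonzero coordinates of a
ray exceed $N^5>2N$. Hence $z=\theta r+\theta'r'+z_0$ with
$\theta,\theta'\in[0,1)$ and $z_0\in\ker\ell\cap\ker\ell'$. Write $z_0$ as a
real combination of rays as in (ii), and replace its coefficients by their
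fractional parts. This turns $z$ into a short element of $L$ without changing
$\ell(z)$ or $\ell'(z)$.
\end{proof}

\subsection{Choice of the matrix}
We shall need to know that $M$ has no nonzero vector with all coordinates of
size $O(N)$. For any $6\times6$ matrix $a$ put
$$A_{ij}=\prod_{i'\neq i}(a_{i'j}-a_{ij}),\qquad
B_{ij}=\prod_{j'\neq j}(a_{ij'}-a_{ij}).$$
Call $a$ {\it general} if the equations
\begin{equation}\label{general}
A_{ij}\,u_i(a_{ij})=B_{ij}\,v_j(a_{ij}),\qquad 1\leq i,j\leq6,
\end{equation}
have only the zero solution in polynomials $u_i,v_j$ of degree $\leq1$.

\begin{lemma}
There is a general matrix whose entries are distinct primes.
\end{lemma}

\begin{proof}
Being general is a Zariski open condition, and the matrices of distinct primes
are Zariski dense. So it suffices to find one general matrix, with arbitrary
entries. Read indices modulo $6$. Impose
$$a_{j+2,j}=a_{j+3,j},\qquad a_{j+4,j}=a_{j+5,j}$$
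for every $j$, and let the entries be otherwise distinct. Then all $B_{ij}$ are
nonzero, while $A_{ij}\neq0$ exactly for $i=j,j+1$. By \eqref{general}, $v_j$
vanishes at the two repeated values in column $j$, so $v_j=0$. Then $u_i$
vanishes at $a_{ii}$ and $a_{i,i-1}$, so $u_i=0$.
\end{proof}

Fix such a matrix from now on.

\begin{lemma}\label{thick}
For $N$ sufficiently large, every $v\in M$ with $w(v)<0$ has a coordinate less
than $-2N$.
\end{lemma}

\begin{proof}
Suppose all coordinates of $v=(c,d)$ are $\geq-2N$. For large $N$ the ratios
$x_{i'}/x_i$ and $y_{j'}/y_j$ are at most $2$. So $w(v)<0$ implies
$|c_i|,|d_j|\leq20N$.

Reducing the equation of $M$ modulo $p_{ij}$ gives $c_ix_i\equiv d_jy_j$.
Cancel the product of the $p_{i'j'}$ with $i'\neq i$ and $j'\neq j$, which is a
unit modulo $p_{ij}$. We obtain $c_i(n_j/p_{ij})\equiv d_j(m_i/p_{ij})$, that is,
\begin{equation}\label{congruence}
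A_{ij}c_i-B_{ij}d_j=k_{ij}(N+a_{ij})
\end{equation}
with $k_{ij}\in\Z$. Here $|k_{ij}|\leq20(|A_{ij}|+|B_{ij}|)$, so the matrix $k$
belongs to a finite set independent of $N$.

Let $\Phi:\Q^{12}\to\Q^{36}$ be the linear map given by the left side of
\eqref{congruence}, and let $U$ be its image. These do not depend on $N$. The map
$\Phi$ is injective, by \eqref{general} applied to constant polynomials. Write
$ak$ for the entrywise product. Then \eqref{congruence} gives $Nk+ak\in U$.

Suppose that a given $k$ satisfies this for two values of $N$. Then
$k=\Phi(c',d')$ and $ak=\Phi(c'',d'')$ for some rational vectors. The polynomials
$u_i(z)=c'_iz-c''_i$ and $v_j(z)=d'_jz-d''_j$ solve \eqref{general}, whence
$k=0$. So each nonzero $k$ occurs for at most one $N$. For large $N$ we conclude
that $k=0$, hence $v=0$, which contradicts $w(v)<0$.
\end{proof}

\subsection{Strips}
For a coordinate $\ell$ and $\rho\in\{1,2,\dots,\infty\}$, define the
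{\it strip}
$$\Sigma(\ell,\rho)=\{m\in L:\ \ell(m)<\rho,\ w(m)<P/6\}.$$
It is a closed subset of $L$. From now on we take $N$ so large that Lemma
\ref{thick} holds and $1444\,W<P/6$.

\begin{lemma}\label{strip}
Let $f$ be an additive function on $\Sigma=\Sigma(\ell,\rho)$. Then there is a
linear form $\varphi:M\to\C$ which agrees with $f$ on all short elements of
$\Sigma$.
\end{lemma}

\begin{proof}
We may assume $\ell=c_1$. The ten rays
$$r_{2j}\quad(1\leq j\leq6),\qquad r_{i1}\quad(3\leq i\leq6)$$
form a basis $b_1,\dots,b_{10}$ of $\ker\ell\subset M_\R$. Let $\sigma$ be the
cone they span, so that $\sigma\cap M\subset L$. After subtracting a linear form
we may assume $f(b_k)=0$ for all $k$.

Let $\Pi$ be the set of points of $M\cap\ker\ell$ whose coefficients in this
basis lie in $[0,1)$. It is a set of representatives for the finite group
$(M\cap\ker\ell)/\sum\Z b_k$. The sum of two elements of $\Pi$ lies in $\Sigma$,
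and equals an element of $\Pi$ plus some of the $b_k$. So $f|_\Pi$ is a
homomorphism from this finite group to $\C$, and is therefore zero. It follows
that
$$f=0\quad\text{on }\sigma\cap\Sigma.$$

Next we claim that
\begin{equation}\label{depends}
f(m)=f(m')\quad\text{if }m,m'\in\Sigma,\quad \ell(m)=\ell(m'),\quad
w(m),w(m')\leq4W.
\end{equation}
The rescaled coordinates of $m-m'$ are at most $4W$ in absolute value. By
\eqref{rays}, each coefficient of $m-m'$ in the basis $(b_k)$ is a signed sum of
at most five of them, multiplied by some $p_{ij}/P$. Its absolute value is thus
less than $20W\cdot2N/P<1440$. Put $u=1440\sum b_k$. Then $z=m-m'+u$ lies in
$\sigma\cap M$. The element $m+u=m'+z$ has weight at most $1444\,W$, so it lies
in $\Sigma$. As $f(u)=f(z)=0$, this proves \eqref{depends}.

Finally, let $j$ be an integer with $0\leq j<\rho$ and $jx_1\leq W$. Take an
element of $M$ with $\ell=j$ and write it as $\theta r_{11}+\sum\theta_kb_k$.
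Here $\theta\geq0$ and $w(\theta r_{11})=jx_1$. Replacing the $\theta_k$ by their
fractional parts, we get $z_j\in\Sigma$ with $\ell(z_j)=j$ and $w(z_j)\leq2W$.
If $j+1$ is in the same range, \eqref{depends} gives
$$f(z_{j+1})=f(z_j+z_1)=f(z_j)+f(z_1).$$
Now a short element $m\in\Sigma$ satisfies $\ell(m)x_1\leq W$, so
$f(m)=f(z_{\ell(m)})$. This equals $\ell(m)f(z_1)$ if $\rho\geq2$, and $0$ if
$\rho=1$.
\end{proof}

\section{First order}

We now prove part (i) of Theorem \ref{main}. Fix $\nu<0$ and an additive
function on $D_\nu$. Composing it with $w$ gives an additive function $f$ on the
closed set
$$D=\{m\in L:\ w(m)+\nu\notin S'\ \text{ or }\ w(m)+\nu\notin S''\}.$$
By Lemma \ref{additive} we must show that $f$ is a multiple of $w$.

Using \eqref{normal}, write
$$\nu=\sum\gamma_ix_i-hP,\qquad \eta_i=\gamma_i/m_i\in[0,1).$$
Since $\nu<0$, we have $\sum\eta_i<h$, and in particular $h\geq1$. For
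$m=(c,d)\in L$, the criterion following \eqref{normal} gives
\begin{equation}\label{gap}
w(m)+\nu\notin S'\iff\sum_i\Big\lfloor\eta_i+\frac{c_i}{m_i}\Big\rfloor<h.
\end{equation}

\begin{lemma}\label{shape}
One of the following holds.

(i) $D$ contains every $m\in L$ with $w(m)<P/6$.

(ii) There is $v\in M$ with $w(v)=\nu$ such that $\{m\in D: w(m)<P/6\}$ is the
union of the strips $\Sigma(\ell,-\ell(v))$, taken over the coordinates with
$\ell(v)<0$.
\end{lemma}

\begin{proof}
Let $J=\{i:\eta_i>5/6\}$. Then $|J|\leq h$. Indeed, $|J|\geq h+1$ would give
$h>5(h+1)/6$, hence $h\geq6$ and $|J|\geq7$.

Suppose $w(m)<P/6$, so that $c_i/m_i<1/6$ for all $i$. The $i$-th term in
\eqref{gap} is then $1$ if $i\in J$ and $c_i\geq m_i-\gamma_i$, and is $0$
otherwise. If $|J|<h$ we are therefore in case (i). If $|J|=h$, put
$\bar c_i=\gamma_i-m_i$ for $i\in J$, and $\bar c_i=\gamma_i$ for $i\notin J$.
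Then $\sum\bar c_ix_i=\nu$, and $w(m)+\nu\notin S'$ exactly when
$c_i<-\bar c_i$ for some $i$.

The same argument for $S''$ either puts us in case (i) or produces a vector
$\bar d$ with the corresponding properties. Then $v=(\bar c,\bar d)$ satisfies
(ii).
\end{proof}

The next step deals with the equations of the cone.

\begin{propo}\label{linear}
The function $f$ is the restriction to $D$ of a linear form $\varphi:M\to\C$.
\end{propo}

\begin{proof}
As $D$ is closed and $L$ is generated by short elements, it is enough to find
$\varphi$ agreeing with $f$ on the short elements of $D$. In case (i) of Lemma
\ref{shape}, apply Lemma \ref{strip} with $\rho=\infty$.

In case (ii), Lemma \ref{strip} gives a linear form $\varphi_\ell$ for each of
the strips $\Sigma_\ell=\Sigma(\ell,-\ell(v))$. By Lemma \ref{thick} there is a
coordinate $\ell'$ with $-\ell'(v)>2N$. Put $\varphi=\varphi_{\ell'}$, and let
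$\ell\neq\ell'$ be another coordinate with $\ell(v)<0$. The form
$\psi=\varphi_\ell-\varphi$ vanishes on the short elements of
$\Sigma_\ell\cap\Sigma_{\ell'}$. These include the rays killed by $\ell$ and
$\ell'$, and the element with values $(0,q)$ from Lemma \ref{cone}(iii). By
Lemma \ref{cone}(ii), $\psi$ therefore vanishes on $\ker\ell$.

If $\ell(v)=-1$, then $\Sigma_\ell\subset\ker\ell$. If $\ell(v)\leq-2$, the
element with values $(1,q')$ also lies in both strips, and so $\psi=0$. In
either case $\varphi=\varphi_\ell$ on $\Sigma_\ell$. Thus $\varphi$ agrees with
$f$ on the short elements of every strip.
\end{proof}

It remains to show that $\varphi$ vanishes on $\ker w\subset M_\R$. This space
is spanned by the vectors
$$\lambda_{ii'}=(m_ie_i-m_{i'}e_{i'},0),\qquad
\mu_{jj'}=(0,n_je_j-n_{j'}e_{j'}),$$
which are the relations of $S'$ and $S''$ respectively. We use the gaps of $S'$
to deal with the relations of $S''$.

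Fix $j$. We look for integers $k_i\geq0$ such that
\begin{equation}\label{visible}
\sum_i\frac{k_i}{p_{ij}}\geq1,\qquad
\sum_i\Big\lfloor\eta_i+\frac{k_i}{p_{ij}}\Big\rfloor<h.
\end{equation}
If $h\geq2$, take $k_1=p_{1j}$ and the other $k_i$ zero. If $h=1$, take $k_i$
maximal with $\eta_i+k_i/p_{ij}<1$. The second sum is then zero, and since
$\sum\eta_i<1$ we have
$$\sum_i\frac{k_i}{p_{ij}}\geq\sum_i\Big(1-\eta_i-\frac1{p_{ij}}\Big)
>5-\frac6N\geq1.$$

Now put $m=\sum_ik_ir_{ij}\in L$. It has $c_i/m_i=k_i/p_{ij}$ and
$d_j/n_j=\sum_ik_i/p_{ij}$. By \eqref{gap} and \eqref{visible}, $m\in D$ and
$d_j\geq n_j$. So for every $j'$ the vector $m-\mu_{jj'}$ lies in $L$. It has the
same weight as $m$, hence it lies in $D$ and has the same value under $f$.
Proposition \ref{linear} gives $\varphi(\mu_{jj'})=0$.

Exchanging rows and columns gives $\varphi(\lambda_{ii'})=0$. Thus $\varphi$ is
a multiple of $w$, and Theorem \ref{main}(i) is proved.

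\section{Higher order}

In this section we pass from first-order deformations to arbitrary ones. Let $S$
be any numerical semigroup and let $c$ now denote its conductor. For a
$\C$-algebra $B$, call a $B$-subalgebra of $B[t]$ {\it standard} if it is spanned
over $B$ by $1$, by $t^cB[t]$, and by elements of the form
\begin{equation}\label{standard}
t^s+\sum_{g>s,\ g\notin S}b_{sg}t^g,\qquad s\in S,\quad 0<s<c.
\end{equation}
For arbitrary coefficients $b_{sg}\in B$, this span is a free $B$-module, and
the quotient of $B[t]$ by it is free on the $t^g$ with $g\notin S$. So closure
under multiplication is a polynomial condition on the $b_{sg}$. Standard
subalgebras are therefore parametrized by an affine scheme $E$ of finite type
(cf. [I]), whose origin $0$ corresponds to $\C[S]$.

Let $Y\to E$ be the spectrum of the universal standard subalgebra. It is flat,
with fibre $X$ over $0$. The map ${\mathbb A}^1\times E\to Y$ is finite and
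bijective, and is an isomorphism away from $t=0$. It is thus a simultaneous
normalization. Every fibre of $Y$ is smooth away from the image of $t=0$, and at
that point it is irreducible with value semigroup $S$. Hence Theorem
\ref{main}(ii) is a consequence of part (i) and the following.

\begin{propo}
If $T^1(X)_\nu=0$ for all $\nu\leq0$, then every deformation of $(X,0)$ over a
germ of a complex space is induced from $(Y,0)\to(E,0)$.
\end{propo}

\begin{proof}
We use Pinkham's theorem [P, Sect. 2] that the formal semiuniversal deformation
of a graded algebra with finite-dimensional $T^1$ can be chosen graded. It gives
a compatible system of graded artin local algebras $B_n$ and graded flat
$B_n$-algebras $R_n$ deforming $R=\C[S]$. The algebra $B_n$ is generated by
parameters dual to a homogeneous basis of $T^1(X)$, and the parameter dual to an
element of weight $\nu$ has degree $-\nu$. By our hypothesis the maximal ideal of
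$B_n$ lies in negative degrees.

Choose compatible homogeneous lifts $X_i\in R_n$ of the generators $t^{s_i}$.
By flatness they are nonzerodivisors. Let $K_n\supset R_n$ be obtained by
inverting them. Fix two monomials with $\deg X^\alpha-\deg X^\beta=1$, and send
$t$ to $X^\alpha/X^\beta$. This defines a graded map
$$B_n[t,t^{-1}]\to K_n.$$
It is an isomorphism, because it is one modulo the maximal ideal of $B_n$ and
$K_n$ is flat. Write $X_i=\sum_j\beta_{ij}t^j$. The coefficient $\beta_{ij}$ has
degree $s_i-j$, so it is $0$ for $j<s_i$ and $1$ for $j=s_i$. Thus
$$X_i=t^{s_i}+\text{higher powers of $t$ with nilpotent coefficients}.$$

For each $s\in S$ choose a monomial of degree $s$ in the $X_i$. By flatness
these monomials form a $B_n$-basis of $R_n$. Those with $s\geq c$ lie in
$t^cB_n[t]$ and reduce to a basis of $t^c\C[t]$, so they span $t^cB_n[t]$. The
others can then be brought to the form \eqref{standard} by elimination. Hence
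$R_n$ is a standard subalgebra of $B_n[t]$, compatibly with $n$. This gives a
morphism $\sigma$ from the formal semiuniversal base to the completion of $E$ at
$0$, which induces the formal semiuniversal deformation.

Now let $(Z,0)$ be the base of the analytic semiuniversal deformation of
$(X,0)$ [Gr], and let $\pi:(E,0)\to(Z,0)$ induce $Y$. Since $0$ is the only
singular point of $X$, the affine curve and the germ have the same formal
semiuniversal base. So $\hat\pi\circ\sigma$ is an isomorphism, and $\pi$ has a
formal section. By Artin's theorem [Ar], a system of analytic equations with a
formal solution has a convergent one. Hence $\pi$ has an analytic section. The
pullback of $Y$ by this section is the semiuniversal deformation, and every other
deformation is induced from that one.
\end{proof}

\section{Applications and extensions}

\subsection{Projective families}
We prove Theorem \ref{main}(iii). The arithmetic genus of $\bar X$ is the number
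of gaps of $S$. Let $C$ be a fibre near $\bar X$ in the classical topology. It
has the same arithmetic genus, and it is connected by semicontinuity of
$h^0({\mathcal O})$. By part (ii) it has a single singular point, irreducible with
semigroup $S$. So $C$ is irreducible. The $\delta$-invariant of its singular
point equals its arithmetic genus, so $C$ is rational.

A curve has these properties if and only if it is isomorphic to a fibre of
$Y\to E$ completed by the point $t=\infty$. This is a constructible condition on
the base, because the scheme of isomorphisms between two flat projective families
of curves is of finite type. A constructible set containing a classical
neighbourhood of a point contains a Zariski neighbourhood of it. This completes
the proof of Theorem \ref{main}.

\subsection{Weierstrass semigroups}
\begin{corol}
Let $S$ be as in Theorem \ref{main}. Let $C$ be an integral projective curve and
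$x\in C$ a smooth point, such that $S$ is the set of pole orders at $x$ of the
nonzero regular functions on $C\setminus\{x\}$. Then $C\simeq\bar X$.
\end{corol}

\begin{proof}
The ring $A$ of these functions is filtered by pole order, with associated graded
ring $R=\C[S]$. Splitting the filtration identifies $A$ with $R$ as a vector
space. The product of $A$ becomes $\mu_0+\mu_1+\mu_2+\cdots$, where $\mu_0$ is
the product of $R$ and $\mu_j$ lowers degrees by $j$. The first nonzero $\mu_j$
with $j>0$ defines a first-order deformation of $R$ of weight $-j$. This
deformation is trivial, so we can remove $\mu_j$ by changing the splitting by a
linear map of degree $-j$. Continue in this way. Only finitely many of the
changes affect any given degree, so in the limit $A\simeq R$. Hence
$C\simeq\bar X$.
\end{proof}

\subsection{Other fields}
Part (i) of the theorem holds over any field whose characteristic does not divide
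$P$. Indeed, the rescaled coordinates identify $M\otimes\Z[1/P]$ with the module
of pairs of vectors in $\Z[1/P]^6$ with equal sums, and the rays become unit
multiples of the $(e_i,e_j)$. So all the spanning statements used for linear
forms in Sects. 2 and 3 are valid over $\Z[1/P]$. In particular, the integer $q$
of Lemma \ref{cone} and the order of the finite group in Lemma \ref{strip} are
units in this ring. The proof then applies unchanged. Any given prime $p$ can be
made prime to $P$, by taking all $a_{ij}\neq p$ and $N$ divisible by $p$.

\medskip
{\bf Remark.} Our semigroups are very large. We do not know the least genus of a
semigroup satisfying Theorem \ref{main}, nor whether there is a symmetric one.

\end{document}
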